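# The 3-primary $v_1$-periodic homotopy groups of $E_7$ from eight points in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, checkable by hand, of Davis's theorem on $v_1^{-1}\pi_*(E_7;3)$. Two character relations identify the primitive 3-adic $K$-theory of $E_7$ with the ideal of one point in the coordinate ring of eight points in the plane. Bousfield's formula and Lagrange interpolation then give all the groups. One constant in the original statement is corrected.

## 1. Introduction

Write $v_i=v_1^{-1}\pi_i(E_7;3)$, and let $\nu$ be the 3-adic valuation.

**Theorem.** *If $j$ is even, then $v_{2j}=v_{2j-1}=0$. If $j$ is odd, then $v_{2j-1}\cong \mathbb Z/3^d\oplus\mathbb Z/3^N$, where $d$ and $N$ are as follows.*

| $j$ | $d$ | $N$ |
|---|---|---|
| $0 \bmod 3$ | 1 | $\min(10,\ \nu(j-9-2\cdot3^5)+4)$ |
| $1,7 \bmod 9$ | 1 | $\min(8,\ \nu(j-43)+5)$ |
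| $4 \bmod 9$ | 1 | $\min(14,\ \nu(j-13-2\cdot3^8)+5)$ |
| $5,8 \bmod 9$ | 2 | $\min(19,\ \nu(j-17-10\cdot3^{13})+4)$ |
| $2 \bmod 9$ | 2 | $\min(13,\ \nu(j-11)+4)$ |

*In the first four rows $v_{2j}\cong v_{2j-1}$. In the last row $v_{2j}\cong\mathbb Z/3^3\oplus\mathbb Z/3^{N-1}$.*

This is Theorem 1.1 of Davis [D1], with two ambiguities removed and one correction.

* In [D1] the constant in the fourth row is $2\delta\cdot3^{13}$, for an undetermined $\delta\in\{2,5,8\}$. We obtain $\delta=5$.
* For $\nu(j-11)\ge10$, [D1] allows $v_{2j}$ to be $\mathbb Z/3^3\oplus\mathbb Z/3^{12}$ or $\mathbb Z/3^4\oplus\mathbb Z/3^{11}$. It is the former.
* **Correction.** In the third row, the May 1998 text of [D1] has $4\cdot3^8$ where we have $2\cdot3^8$. The formulas differ only when $\nu(j-13)=8$, and there the printed formula is incorrect. Section 7 confirms this independently from Davis's own table of Adams operations. I make no claim about later versions of the statement.

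### Previous proofs

The proof in [D1] is a long calculation in the unstable Novikov spectral sequence of $\Omega E_7/Sp(2)$. It uses the homology of $\Omega E_7$, the earlier calculation for $F_4$, and a separate convergence theorem. Theriault [T] later proved that $E_7/F_4$ is spherically resolved, which simplifies the convergence question.

The simplest previous approach I know is in Davis's memoir [D2]. It starts from Bousfield's general formula [Bo] for the periodic homotopy of a finite $H$-space. The program LiE computes the matrix of $\psi^2$. Maple then finds its eigenvectors, repeatedly modifies them to obtain an integral basis, and computes $\psi^k$ in that basis. For $E_7$ the result is a triangular $7\times7$ matrix with denominators of up to twelve digits, from which the groups must still be extracted. Davis reports in [D2, §1] that this method checks [D1] and settles the two points left open there, so I do not claim those refinements as new. For the classical groups, Fok [F] gives formulas for the Adams operations.

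### What is new

We also start from Bousfield's formula. The new ingredient is a closed description of the module to which it is applied (Proposition 2):

$$PK^1(E_7;\mathbb Z_3)\ \cong\ (a-77,\ b-1728)/J,\qquad a=\psi^2,\quad b=\psi^3.$$

Here $J\subset\mathbb Z_3[a,b]$ is the ideal of eight explicit points. This description replaces all the machine calculations. One argument then gives the group structure for every $j$, in both even and odd degrees, and one formula gives all the orders. The five rows of the Theorem are five evaluations of that formula.

Beyond Section 2, we use only elementary commutative algebra and textbook facts about representations of $E_6$ and $E_7$. No calculation from [D1] or [D2] enters the proof.

## 2. The general input

Let $G$ be a simply connected compact Lie group, and let $I$ be the augmentation ideal of its representation ring $R(G)$. Write $\mathbb Z_3$ for the 3-adic integers, and put $M=I/I^2\otimes\mathbb Z_3$.

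**Hodgkin's theorem** ([H]; see [D2, §2] for this form). *The module $M$ is free over $\mathbb Z_3$ and is isomorphic to $PK^1(G;\mathbb Z_3)$. The Adams operation $\psi^k$ on $PK^1$ corresponds to $(-1)^{k-1}\lambda^k$ on $M$.*

Rationally $G$ is a product of spheres $S^{2m+1}$, where $m$ runs over its exponents. Hence $M\otimes\mathbb Q$ has a basis of simultaneous eigenvectors on which $\psi^k=k^m$. Put $a=\psi^2$ and $b=\psi^3$. Then $M$ is a module over $S=\mathbb Z_3[a,b]$, we have $\psi^4=a^2$, and $b$ is injective with finite cokernel.

**Bousfield's formula** ([Bo, §§8–9]; see also [D2, Theorem 4.1]). *The groups $v_1^{-1}\pi_{2j}(G;3)$ and $v_1^{-1}\pi_{2j-1}(G;3)$ are Pontryagin dual, respectively, to the cokernel $C$ and the kernel $K$ of*
$$a-2^j\colon M/bM\longrightarrow M/bM.$$

The groups $C$ and $K$ are finite of the same order, and each is isomorphic to its dual.

From now on $G=E_7$, whose exponents are $1,5,7,9,11,13,17$. Every eigenvalue of $a$ is $-1$ modulo 3. Therefore
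$$a-r\ \text{ is invertible on } M \text{ whenever } r\in\mathbb Z_3,\ r\not\equiv-1 \pmod 3. \tag{1}$$
This proves the Theorem for even $j$.

For a virtual representation $V$, let $[V]\in M$ be the class of $V-\dim V$. Then $[1]=0$, and
$$[VW]=(\dim V)[W]+(\dim W)[V],\qquad
[\Lambda^kV]=\sum_{i=1}^k(-1)^{i-1}\binom{\dim V}{k-i}\psi^i[V]. \tag{2}$$
The second formula follows from $\lambda_s(V)=(1+s)^{\dim V}\lambda_s(V-\dim V)$. Linearizing character identities in this way is a familiar device; see [D2, §2] and, for higher Dynkin indices, [RSV].

## 3. The module

Number the fundamental weights as in Bourbaki [Bk]. Let $X,Y,Z$ be the irreducible representations with highest weights $\omega_7,\omega_1,\omega_2$. Their dimensions are $56,133,912$. Call $(\mu,\omega_7)$ the *level* of a weight $\mu$, where roots have squared length 2.

We use the standard rule for an arm of a Dynkin diagram (see [A]). The successive exterior powers of the representation at the end of the arm have the successive fundamental weights, up to the branch node, as highest weights of multiplicity one. For example, the top four weights of $X$ are $\omega_7$, $\omega_6-\omega_7$, $\omega_5-\omega_6$, $\omega_4-\omega_5$. Thus $R(E_7)$ is the polynomial ring on the following representations.

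| | $Y$ | $Z$ | $\Lambda^2Y$ | $\Lambda^4X$ | $\Lambda^3X$ | $\Lambda^2X$ | $X$ |
|---|---|---|---|---|---|---|---|
| highest weight | $\omega_1$ | $\omega_2$ | $\omega_3$ | $\omega_4$ | $\omega_5$ | $\omega_6$ | $\omega_7$ |
| its level | $1$ | $3/2$ | $2$ | $3$ | $5/2$ | $2$ | $3/2$ |

By successively subtracting leading terms, a virtual character whose weights all have integer level at most 2 lies in
$$R_2=\mathbb Z\{1,\ Y,\ \Lambda^2X,\ \Lambda^2Y,\ Y^2\}.$$

**Lemma 1.** *In $R(E_7)$,*

(a) $\Lambda^2Z-XZ-\Lambda^4X\in R_2$;

(b) $\Lambda^3Y-\Lambda^4X\equiv Y^2-\Lambda^2X-Y$ *modulo constants.*

*Proof.* Each level of a representation is a representation of $E_6$. The top two levels of $X$, namely $3/2$ and $1/2$, are a trivial line and an irreducible representation of dimension 27. The top level of $Y$ is also irreducible of dimension 27. The top level of $Z$ is the irreducible representation with highest weight $\omega_2$, which is the adjoint representation $\mathfrak e_6$.

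Let $W$ be the fundamental representation of $E_6$ at the branch node. It has dimension $2925=\binom{27}3$. By the rule above, the third exterior power of either 27-dimensional representation contains $W$, and so equals $W$. Likewise $\Lambda^2\mathfrak e_6$ contains $W$, and it maps onto $\mathfrak e_6$ by the bracket. Since $\binom{78}2=2925+78$, it equals $W+\mathfrak e_6$.

All weights of $\Lambda^4X$, $\Lambda^3Y$, $\Lambda^2Z$ and $XZ$ have integer level at most 3. Their parts of level 3 are $W$, $W$, $W+\mathfrak e_6$ and $\mathfrak e_6$, respectively. This proves (a), and shows that $\Lambda^3Y-\Lambda^4X\in R_2$.

To identify this last element, restrict to a coroot circle. There
$$X=32+12(\zeta+\zeta^{-1}),\qquad Y=67+32(\zeta+\zeta^{-1})+(\zeta^2+\zeta^{-2}).$$
Counting subsets of weights gives the following coefficients.

| | $\zeta^4$ | $\zeta^3$ | $\zeta^2$ | $\zeta$ |
|---|---|---|---|---|
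| $\Lambda^3Y$ | 496 | 7104 | 36467 | 88800 |
| $\Lambda^4X$ | 495 | 7040 | 35376 | 84864 |
| $Y^2$ | 1 | 64 | 1158 | 4352 |
| $\Lambda^2Y$ | 0 | 32 | 563 | 2176 |
| $\Lambda^2X$ | 0 | 0 | 66 | 384 |
| $Y$ | 0 | 0 | 1 | 32 |

For instance, $36467=\binom{67}2+32^2+67\binom{32}2$ and $35376=\binom{12}2\binom{32}2+12\binom{12}3$. The last four rows are linearly independent, so these coefficients determine an element of $R_2$ up to a constant. Both sides of (b) give $(1,64,1091,3936)$. ∎

Define points of $\mathbb Z_3^2$ by
$$P=(77,1728),\qquad P_m=(2^m,3^m)\quad(m=1,5,7,9,11,13,17).$$
Let $J\subset S$ be the ideal of polynomials vanishing at all eight. Put $\alpha=a-77$ and $\beta=b-1728$, and let $\mathfrak p=(\alpha,\beta)$ be the ideal of $P$. It has the resolution
$$0\to S\xrightarrow{(\beta,-\alpha)}S^2\to\mathfrak p\to0. \tag{3}$$

**Proposition 2.** *There is an isomorphism of $S$-modules $M\cong\mathfrak p/J$.*

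*Proof.* By (2), the classes $x=[X]$, $y=[Y]$, $z=[Z]$ generate $M$ over $S$. Lemma 1(a) gives $(856-a)z\in Sx+Sy$. Thus $856-a$ annihilates $M/(Sx+Sy)$. It also acts surjectively, by (1). So $x$ and $y$ generate $M$.

Applying (2) to Lemma 1(b) gives
$$(8513-133a+b)\,y=(27664-1539a+56b-a^2)\,x,$$
which rearranges to
$$(\beta-133\alpha)(56x-y)=\alpha\,(a-5832)\,x.$$
Put $u=56x-y$ and $u'=133u+(a-5832)x$. The relation becomes
$$\beta u=\alpha u'.$$
The quotient $M/(Su+Su')$ is annihilated by $a-5832$, so it vanishes by (1). By (3), there is therefore a surjection $\phi\colon\mathfrak p\to M$ with $\phi(\alpha)=u$ and $\phi(\beta)=u'$.

Every $f\in J$ annihilates $M$, so $\alpha\phi(f)=f\phi(\alpha)=0$. Since $\alpha$ is injective on $M$, we get $\phi(J)=0$. Finally, evaluation at the points $P_m$ embeds $\mathfrak p/J$ in $\mathbb Z_3^7$. A surjection from it onto $M\cong\mathbb Z_3^7$ must be an isomorphism. ∎

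## 4. The ideal of the eight points

Write $I(\Sigma)\subset S$ for the ideal of a finite set $\Sigma\subset\mathbb Z_3^2$. We need two elementary observations.

**(A)** If the points of $\Sigma$ have distinct first coordinates $a_i$ and lie on a graph $b=L(a)$ with $L\in\mathbb Z_3[a]$, then $I(\Sigma)=(\prod(a-a_i),\ b-L)$. This is division with remainder.

**(B)** Suppose that $I(\Sigma)=(F,B)$ with $F,B$ coprime, that $F$ vanishes on $\Sigma'$, and that $B$ vanishes nowhere on $\Sigma'$. Then
$$I(\Sigma\cup\Sigma')=FS+B\,I(\Sigma')\cong\bigl(S\oplus I(\Sigma')\bigr)\big/S\cdot(B,-F).$$
Indeed, $rF+r'B$ vanishes on $\Sigma'$ exactly when $r'$ does, and coprimality gives the single relation. (This is the "basic double link" of [LR].)

We also use repeatedly that $\nu(2^i-2^{i'})=1+\nu(i-i')$ for odd $i,i'$.

### The three points $P_1,P,P_5$

The line $\ell=b-23a+43$ passes through $P_1$ and $P$, and $\ell(P_5)=-450$. The conic
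$$G_0=(a-5)^2-3b=(a-2)(a-77)-3\ell=(a+22)(a-32)-3(b-243)$$
passes through all three points. By (A), the ideal of $\{P_1,P\}$ is $(G_0,\ell)$. By (B), the ideal $J_0$ of the three points is generated by
$$G_0,\qquad G_1=(a-32)\ell,\qquad G_2=(b-243)\ell,$$
with defining relations
$$(b-243)G_1=(a-32)G_2,\qquad \ell G_0=(a+22)G_1-3G_2. \tag{4}$$

### The other five points

Let $T=\{7,9,11,13,17\}$, and put
$$\Pi=\prod_{m\in T}(a-2^m),\qquad \Pi_m=\frac{\Pi}{a-2^m},\qquad w_m=\frac{3^m}{\Pi_m(2^m)},\qquad L=\sum_{m\in T}w_m\Pi_m.$$
The valuation $\kappa_m=\nu(\Pi_m(2^m))$ is 4 for $m=9$ and 5 otherwise. So the $w_m$ have valuations $2,5,6,8,12$, and the Lagrange polynomial $L$ has coefficients in $9\mathbb Z_3$. Put $B=b-L$. By (A), the ideal of these five points is $(\Pi,B)$.

### All eight points

At any $a\equiv-1\pmod 3$, each $\Pi_m$ is divisible by $3^4$. Moreover $\Pi_7$ is divisible by $3^5$, because $2^9,2^{11},2^{13}\equiv8,5,2\pmod 9$. Hence $L$ is divisible by $3^7$ there.

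At $P_1,P,P_5$, the polynomial $B$ therefore has valuations $1,3,5$. The polynomial $\Pi$ has valuations $7,8,7$; at $P$ its five factors have valuations $1,1,3,1,2$. So $\Pi/B$ has valuations $6,5,2$.

Let $g=g_0(a)+\gamma\ell$ be the polynomial of degree at most one that agrees with $\Pi/B$ at these three points. Here $g_0$ interpolates the values at $P_1$ and $P$. Since $\nu(77-2)=1$, its coefficients lie in $81\mathbb Z_3$. Evaluating at $P_5$ then gives
$$\gamma\equiv\frac{\Pi(32)}{-450\cdot243}=\frac{2^{25}\cdot5\cdot7\cdot85\cdot455}{50}\equiv1\pmod 9.$$
Thus
$$g\equiv\gamma\ell\pmod{81S},\qquad \gamma\equiv1\pmod 9. \tag{5}$$

The polynomial $F=\Pi-gB$ vanishes at all eight points, and $(F,B)=(\Pi,B)$. So (B) gives
$$J=FS+BJ_0\cong(S\oplus J_0)\big/S\cdot(B,-F). \tag{6}$$

**Lemma 3.** *Let $\mathfrak r=\mathfrak p+27S$ and $\mathfrak n=(3,a+1)$. Then*

(a) $J\subset\mathfrak r\mathfrak p$;

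(b) $F+\gamma G_2\in\mathfrak n^3J_0$.

*Proof.* (a) The values of $B$, $g$, $a-2^{11}$ and $\Pi_{11}$ at $P$ are divisible by 27, so these polynomials lie in $\mathfrak r$. Also $J_0\subset\mathfrak r$. By (6), $J\subset\mathfrak r^2=\mathfrak r\mathfrak p+3^6\mathbb Z_3$. Elements of $J$ vanish at $P$, so they lie in $\mathfrak r\mathfrak p$.

(b) We have
$$F+\gamma G_2=\Pi+gL-g_0b-243\gamma\ell\in\mathfrak n^5+27S.$$
The cubic $H=(a-2)(a-77)(a-32)=(a-32)G_0+3G_1$ lies in $\mathfrak nJ_0$. It is congruent to $(a+1)^3$ modulo $3\mathfrak n^2$, so $\mathfrak n^3=HS+3\mathfrak n^2$. Using this three times gives
$$\mathfrak n^5\subset H\mathfrak n^2+27S\subset\mathfrak n^3J_0+27S.$$
The claim follows because $F+\gamma G_2\in J_0$ and $J_0\cap27S=27J_0\subset\mathfrak n^3J_0$. ∎

## 5. The structure of the groups

Fix an odd $j$, and put $t=2^j$ and $\mathfrak q=(a-t,b)$. For $f\in S$ write $\bar f=f(t,0)$. Define $e$, $c$ and $d$ by
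$$\{\bar f:f\in J\}=3^e\mathbb Z_3,\qquad c=\min(3,\nu(t-77)),\qquad d=\min(2,c).$$
The number $e$ is finite because none of the eight points has $b=0$. Since $77\equiv2^{11}\pmod{27}$, we have $c=\min(3,1+\nu(j-11))$. So $d$ is as in the Theorem, and $c=d$ except when $j\equiv2\pmod 9$, where $c=3$.

**Proposition 4.** *We have $C\cong\mathbb Z/3^c\oplus\mathbb Z/3^{e-c}$ and $K\cong\mathbb Z/3^d\oplus\mathbb Z/3^{e-d}$.*

*Proof.* By definition $C=M/\mathfrak qM$. Since $b$ is injective on $M$, the Koszul complex gives $K=\operatorname{Tor}_1^S(M,S/\mathfrak q)$.

Modulo $\mathfrak q$, the first map in (3) becomes the nonzero vector $(-1728,\,77-t)$. Hence $\operatorname{Tor}_1^S(\mathfrak p,S/\mathfrak q)=0$ and
$$\mathfrak p/\mathfrak q\mathfrak p\cong\mathbb Z_3\oplus\mathbb Z/3^c.$$
The map $f\mapsto\bar f$ carries the first summand isomorphically onto $3^c\mathbb Z_3$. Proposition 2 gives an exact sequence
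$$0\to K\to J/\mathfrak qJ\to\mathbb Z_3\oplus\mathbb Z/3^c\to C\to0.$$

Now $\mathfrak r\subset\mathfrak q+3^cS$. By Lemma 3(a), the image of the middle map consists of multiples of $3^c$, so it lies in $\mathbb Z_3\oplus0$. By the definition of $e$, it is $3^{e-c}\mathbb Z_3\oplus0$. This determines $C$. It also shows that
$$|K|=|C|=3^e,\qquad J/\mathfrak qJ\cong\mathbb Z_3\oplus K.$$

Next reduce (6) modulo $\mathfrak q+27S$. This ideal contains $B$ and $\mathfrak n^3$. By Lemma 3(b), the relation $(B,-F)$ simply kills $G_2$. The first relation in (4) then becomes trivial, and the second gives
$$\mathbb Z/27\oplus K/27K\ \cong\ \mathbb Z/27\oplus(\mathbb Z/27)^2\big/\bigl\langle(\bar\ell,\,-t-22)\bigr\rangle.$$
Here $\bar\ell=549-23(t+22)$, with $\nu(549)=2$ and $t+22\equiv t-77\pmod 9$. So $\min(\nu(\bar\ell),\nu(t+22))=d$, and
$$K/27K\cong\mathbb Z/3^d\oplus\mathbb Z/27.$$
Since $d<3$, the group $K$ is the sum of $\mathbb Z/3^d$ and one other cyclic group. That group has order $3^{e-d}$. ∎

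## 6. The order of the groups

Take $n=9,7,13,17,11$ in the five rows of the Theorem, respectively. In each case $j\equiv n\pmod 3$, and $\nu(j-m)=\nu(n-m)\le1$ for all other $m\in T$. Put $\ell_n=43-23\cdot2^n$.

**Proposition 5.** $\ e=\min\bigl(n+2d,\ \kappa_n+\nu(2^j-2^n+\ell_nw_n)\bigr)$.

*Proof.* Put $\tau=t-2^n\in9\mathbb Z_3$. By the choice of $n$, we have $\nu(\Pi_n(t))=\kappa_n$, and
$$\rho=\sum_{m\in T,\ m\ne n}\frac{w_m}{t-2^m}$$
lies in $\mathbb Z_3$. With $w'=w_n+\rho\tau$, we have $\Pi(t)=\Pi_n(t)\tau$ and $L(t)=\Pi_n(t)w'$. So (6) gives
$$3^e\mathbb Z_3=3^{\kappa_n}\mathfrak a,\qquad \mathfrak a=(\tau+\bar gw',\ 3^sw'),$$
where $s=\min_i\nu(\bar G_i)$.

We may replace $s$ by $2d$. Indeed, $t-5$, $t-32$, $\bar\ell$ and $\bar g$ are divisible by $3^d$, so $s\ge2d$. Unless $j\equiv5\pmod 9$, we have $\nu(t-5)=d$, and $\bar G_0=(t-5)^2$ gives $s=2d$. If $j\equiv5\pmod 9$, then $\nu(\tau)=2$, so $\tau$ divides $w'$, and $\mathfrak a=(\tau)$ whatever the value of $s$.

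By (5), $\bar g\equiv\bar\ell\pmod{3^{2d}}$. Therefore
$$\mathfrak a=(\tau+\bar\ell w',\ 3^{2d}w')=(\tau+\ell_nw_n,\ 3^{2d}w_n).$$
For the second equality, note that $\bar\ell=\ell_n-23\tau$, and that $3^d$ divides $\bar\ell$, $\ell_n$ and $w_n$. Hence both ideals contain $3^d\tau$, and their generators agree modulo $3^d\tau$. Since $\kappa_n+\nu(w_n)=n$, the proposition follows. ∎

**Proof of the Theorem.** Suppose that an odd integer $j_n$ satisfies
$$2^{j_n-n}\equiv1+\varepsilon_n\pmod{3^{2d}w_n},\qquad\text{where }\ \varepsilon_n=-\ell_nw_n/2^n. \tag{7}$$
Then Proposition 5 becomes
$$e-d=\min\bigl(n+d,\ \nu(j-j_n)+\kappa_n+1-d\bigr). \tag{8}$$

For $n=11$ we have $\ell_{11}=-81\cdot581$, so we can take $j_{11}=11$.

For the other $n$ we need $\ell_n$ modulo $3^{2d}$. Because $3^d$ divides $\ell_n$, we need the units $U_n=\Pi_n(2^n)/3^{\kappa_n}$ and $2^n$ only modulo $3^d$. Note that $w_n=3^{n-\kappa_n}/U_n$, and that $2^{28}\equiv7$ and $2^{17}\equiv5\pmod 9$.

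| $n$ | $\Pi_n(2^n)/2^{28}$ | $U_n$ | $\ell_n$ | $\varepsilon_n$ |
|---|---|---|---|---|
| 7 | $3\cdot15\cdot63\cdot1023$ | $1\bmod3$ | $-3\bmod9$ | $2\cdot3^3\bmod3^4$ |
| 9 | $-3\cdot12\cdot60\cdot1020$ | $1\bmod3$ | $3\bmod9$ | $3^6\bmod3^7$ |
| 13 | $-63\cdot60\cdot48\cdot960$ | $-1\bmod3$ | $-3\bmod9$ | $3^9\bmod3^{10}$ |
| 17 | $1023\cdot1020\cdot1008\cdot960$ | $1\bmod9$ | $-36\bmod81$ | $8\cdot3^{14}\bmod3^{16}$ |

From $2^6=1+7\cdot9$ and the binomial theorem,
$$2^{2h\cdot3^r}\equiv1+7h\cdot3^{r+1}\pmod{3^{r+3}}\qquad(r\ge1).$$
Taking $(h,r)=(2,2),(1,5),(1,8),(5,13)$ solves (7):
$$j_7=43,\qquad j_9=9+2\cdot3^5,\qquad j_{13}=13+2\cdot3^8,\qquad j_{17}=17+10\cdot3^{13}.$$
With these values, (8) says that $e-d=N$ in every row. Proposition 4 and Bousfield's formula complete the proof. ∎

## 7. An independent check of the corrected constant

This section is not part of the proof. Take $j=13+2\cdot3^8$. The formula printed in [D1] gives $v_{2j}\cong\mathbb Z/3\oplus\mathbb Z/3^{13}$, whereas ours gives $\mathbb Z/3\oplus\mathbb Z/3^{14}$. We exhibit an element of order $3^{14}$ using only Bousfield's formula and the table for $E_7$ in [D2, §3].

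That table gives a basis $y_1,y_5,\dots,y_{17}$ of $M$. It writes each matrix entry of $\psi^k$ as a rational combination of the powers $k^m$, with coefficients of valuation at least $-5$. The matrix of $\Theta=b(a-t)^{-1}$ on $M\otimes\mathbb Q$ is obtained by replacing $k^m$ with $3^m/(2^m-t)$. For $m=1,5,\dots,17$, these numbers have valuations $-1,4,5,8,10,4,16$.

Consider the $y_{11}$- and $y_{17}$-coordinates of $\Theta y_i$ for $i\ge5$. By inspection of the table, only two non-integral terms occur. Both are in the $y_{17}$-coordinate of $\Theta y_5$:
$$\frac{1529}{495331200}\cdot\frac{3^5}{2^5-t}\equiv\frac13,\qquad
-\frac{106799}{12441600}\cdot\frac{3^{13}}{2^{13}-t}\equiv-\frac13\pmod{\mathbb Z_3}.$$
Here we used $2^{13}-t\equiv3^9\pmod{3^{10}}$. The two terms cancel modulo $\mathbb Z_3$.

The $y_{11}$- and $y_{17}$-coordinates of $\Theta y_1$ both have valuation $-2$. So for a suitable $r\in\mathbb Z_3$, the functional $\eta=y_{17}^*+ry_{11}^*$ is integral on both $M$ and $\Theta M$. Then
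$$\eta\circ(a-t)^{-1}\colon M\to\mathbb Q_3/\mathbb Z_3$$
kills $(a-t)M$ and $bM$, so it is an element of $v_{2j}$. In its value on $y_5$, the term with $m=13$ has valuation $-5-9=-14$, and every other term has valuation at least $-7$. Thus $v_{2j}$ contains an element of order $3^{14}$.

## References

[A] J. F. Adams, *Lectures on Exceptional Lie Groups*, University of Chicago Press, 1996.

[Bk] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters IV–VIII.

[Bo] A. K. Bousfield, The $K$-theory localizations and $v_1$-periodic homotopy groups of $H$-spaces, *Topology* 38 (1999), 1239–1264.

[D1] D. M. Davis, 3-primary $v_1$-periodic homotopy groups of $E_7$, arXiv:math/9805013; *New York J. Math.* 4 (1998), 185–221.

[D2] D. M. Davis, From representation theory to homotopy groups, *Mem. Amer. Math. Soc.* 160 (2002), no. 759. Numbering refers to arXiv:math/9812057.

[F] C.-K. Fok, Adams operations on classical compact Lie groups, arXiv:1510.01984.

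[H] L. Hodgkin, On the $K$-theory of Lie groups, *Topology* 6 (1967), 1–36.

[LR] R. Lazarsfeld and P. Rao, Linkage of general curves of large degree, in *Algebraic Geometry: Open Problems*, Lecture Notes in Math. 997, Springer, 1983.

[RSV] T. van Ritbergen, A. N. Schellekens and J. A. M. Vermaseren, Group theory factors for Feynman diagrams, *Internat. J. Modern Phys. A* 14 (1999), 41–96.

[T] S. D. Theriault, An upper bound for the 3-primary homotopy exponent of the exceptional Lie group $E_7$, *J. Math. Kyoto Univ.* 47 (2007), 541–564.
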